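# The universal theory of free p-algebras: complexity, bases, and the limit of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai and Moraschini proved that the universal theory of the free pseudocomplemented distributive lattice is decidable. We show that it is coNEXP-complete, and that a sentence of length $\ell$ can be tested on $\lceil 2\log_2\ell\rceil$ free generators. The theory has a recursive independent axiomatization, but no axiomatization in finitely many variables. For each subvariety properly containing the Stone algebras, we determine the complexity, give axioms, and decide whether a finite axiomatization exists. In all these varieties the $\forall\exists$-theory of the countably generated free algebra is undecidable.

## 1. Introduction

A *p-algebra*, or pseudocomplemented distributive lattice, is a bounded distributive lattice with an operation $\neg$ such that $x\wedge y=0$ iff $x\le\neg y$. By Lee [14], the nontrivial varieties of p-algebras form a chain
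$$\mathsf{Pa}_0\subset\mathsf{Pa}_1\subset\mathsf{Pa}_2\subset\dots\subset\mathsf{Pa}_\omega .$$
The first two consist of the Boolean and the Stone algebras, and the last consists of all p-algebras. Each is finitely based and locally finite.

Let $F_m(n)$ be the free algebra of $\mathsf{Pa}_m$ on $g_1,\dots,g_n$, and let $F_m=\bigcup_nF_m(n)$. Its universal theory $\mathrm{Th}_\forall(F_m)$ is the set of universal sentences *admissible* in $\mathsf{Pa}_m$. A *basis* of a theory is a subset that axiomatizes it.

### Previous results

Carai and Moraschini [3] proved that $\mathrm{Th}_\forall(F_\omega)$ is decidable, with no complexity bound. They gave an infinite recursive basis and described the finite subalgebras of $F_\omega$ by means of "free skeletons". They left three problems open:

1. Is there a finite basis, or an independent one?
2. What is the complexity?
3. How can the corresponding theories be axiomatized for the subvarieties?

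To my knowledge these have remained open. The Boolean case is classical, and Cabrer and Metcalfe [2] treated Stone algebras. Kowalski and Słomczyńska [12, 13] showed that $F_m$ generates $\mathsf{Pa}_m$ as a quasivariety exactly when $m\le2$. Idziak [8] proved that the full elementary theory of the finitely generated free p-algebras is undecidable. For free Heyting algebras, the universal theory is coNEXP-complete [9] and has an independent basis [10].

### New results

Throughout, $2\le m\le\omega$. The *length* of a sentence is its number of symbols, with each variable or constant counted as one symbol.

**Theorem A (complexity).**

1. $\mathrm{Th}_\forall(F_\omega)$ is coNEXP-complete. Hardness holds already for quasi-identities.
2. For each finite $m$, $\mathrm{Th}_\forall(F_m)$ is coNP-complete.
3. If constants for the free generators are allowed, the universal theory of $F_m$ is coNEXP-complete for every $m$.
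4. A universal sentence of length $\ell$ without such constants holds in $F_\omega$ iff it holds in $F_\omega(\lceil2\log_2\ell\rceil)$. This bound is optimal up to an additive constant.

**Theorem B (bases).**

1. $\mathrm{Th}_\forall(F_m)$ has a finite basis iff $m=2$. The quasi-equational theory of $F_m$ has a finite basis iff $m\le3$. In all remaining cases there is no basis in finitely many variables.
2. For finite $m$, the scheme $(\mathrm A_Z)$ of Section 6, together with $0\neq1$, is a basis of $\mathrm{Th}_\forall(F_m)$ relative to $\mathsf{Pa}_m$.
3. For every $m$, $\mathrm{Th}_\forall(F_m)$ has a recursive independent basis.

**Theorem C (one alternation).** The $\forall\exists$-theory of $F_m$ is undecidable, even for sentences with three existential quantifiers. The same holds for the class $\{F_m(n):n\geq1\}$.

Theorems A and B answer the three problems of [3]. Theorem C shows that the decidability theorem of [3] does not extend to the next quantifier level, and it sharpens Idziak's theorem. The proofs do not depend on the results of [3].

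## 2. Preliminaries

Write $[k]=\{1,\dots,k\}$. All posets are finite. For a point $x$ of a poset $X$, let $M(x)$ be the set of maximal points above $x$. The upsets of $X$ form a p-algebra $\mathrm{Up}(X)$, with
$$\neg U=\{x:M(x)\cap U=\varnothing\}.$$
A *morphism* $f:X\to Y$ is a monotone map such that $f[M(x)]=M(f(x))$ for all $x$. We use two standard descriptions.

**Duality** [14, 17]. Every finite p-algebra is isomorphic to some $\mathrm{Up}(X)$. The homomorphisms $\mathrm{Up}(Y)\to\mathrm{Up}(X)$ are the maps $f^{-1}$ for morphisms $f:X\to Y$, and $f^{-1}$ is injective iff $f$ is onto. Moreover, $\mathrm{Up}(X)\in\mathsf{Pa}_m$ iff $|M(x)|\le m$ for all $x$.

**Free algebras** [4, 18]. Order $2^n=\{0,1\}^n$ coordinatewise and put
$$P_m(n)=\{(a,C):a\in2^n,\ \varnothing\ne C\subseteq{\uparrow}a,\ |C|\le m\},$$
where $(a,C)\le(b,D)$ iff $a\le b$ and $C\supseteq D$. The maximal points are the points $\hat c=(c,\{c\})$, and $M(a,C)=\{\hat c:c\in C\}$. Then
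$$F_m(n)=\mathrm{Up}(P_m(n)),\qquad g_i=\{(a,C):a(i)=1\}.$$
The inclusion $F_m(n)\subseteq F_m(n')$ is dual to $(a,C)\mapsto(\mathrm{pr}(a),\mathrm{pr}[C])$, where $\mathrm{pr}:2^{n'}\to2^n$ is the projection.

Suppose that $U_1,\dots,U_n\in\mathrm{Up}(X)\in\mathsf{Pa}_m$ have joint characteristic function $\chi:X\to2^n$. The *type map*
$$\mathrm{tp}(x)=(\chi(x),\chi[M(x)])$$
is a morphism $X\to P_m(n)$ with $\mathrm{tp}^{-1}(g_i)=U_i$. It is also a morphism onto the subposet $\mathrm{tp}[X]$. Hence the subalgebra generated by the $U_i$ is isomorphic to $\mathrm{Up}(\mathrm{tp}[X])$.

By local finiteness, an algebra in $\mathsf{Pa}_m$ satisfies $\mathrm{Th}_\forall(F_m)$ iff all its finite subalgebras embed into $F_m$. For the forward direction, note that "no subalgebra is isomorphic to $A$" is a universal sentence when $A$ is finite.

## 3. Finite subalgebras of the free algebras

For a finite nonempty set $W$, let $S_m(W)$ be the poset of nonempty subsets of $W$ of size at most $m$, ordered by $\supseteq$. Write $S(W)=S_\omega(W)$. The posets $S(W)$ are the Medvedev frames. They also occur in Gyenis's description of covers of varieties of p-algebras [7].

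A map $f:S_m(W)\to X$ is a morphism iff it is monotone and $M(f(Y))=\{f(\{w\}):w\in Y\}$ for all $Y$.

**Theorem 3.1.** $\mathrm{Up}(X)$ embeds into $F_m$ iff there is a morphism from some $S_m(W)$ onto $X$. Consequently, a universal sentence holds in $F_m$ iff it holds in every $\mathrm{Up}(S_m(W))$.

*Proof.* It suffices to show that each $S_m(W)$ is a morphic image of some $P_m(n)$, and conversely.

Given a surjection $\pi:2^n\to W$, the map $(a,C)\mapsto\pi[C]$ is a morphism from $P_m(n)$ onto $S_m(W)$.

Conversely, choose pairwise disjoint finite blocks $W_q$, for $q\in P_m(n)$, and a map $u$ on their union $W$, such that $2\le|W_q|\le m$ and $u[W_{(a,C)}]=C$. Put $f(\{w\})=\widehat{u(w)}$. For $|Y|\ge2$, put
$$f(Y)=\begin{cases}(a,u[Y])&\text{if }Y\subseteq W_{(a,C)},\\(0,u[Y])&\text{if $Y$ lies in no block.}\end{cases}$$
This is a morphism $S_m(W)\to P_m(n)$, and $f(W_q)=q$. ∎

Call $x\in X$ *$m$-covered* if it lies in the range of a morphism $S(W)\to X$ with $|W|\le m$. If $|M(x)|\le2$, then $x$ is $2$-covered: send $[2]$ to $x$ and the two singletons onto $M(x)$.

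The hypotheses of the next lemma are adapted from the free skeletons of [3].

**Lemma 3.2.** Let $X\neq\varnothing$. Suppose that every point of $X$ is $m$-covered, and that for every nonempty $Z\subseteq\max X$ the set $\{x:M(x)\subseteq Z\}$ has a least element $b_Z$. Then $\mathrm{Up}(X)$ embeds into $F_m$.

*Proof.* Choose morphisms $s_x:S(W_x)\to X$ covering $x$, with the $W_x$ pairwise disjoint and of size at most $m$. Let $W=\bigcup_xW_x$, and put $u(w)=s_x(\{w\})$ for $w\in W_x$.

Define $f:S_m(W)\to X$ by $f(Y)=s_x(Y)$ if $Y\subseteq W_x$, and by $f(Y)=b_{u[Y]}$ if $Y$ lies in no $W_x$. In both cases $M(f(Y))=u[Y]$. If $Y\supseteq Y'$, then either both sets lie in one $W_x$, or $f(Y)=b_{u[Y]}\le f(Y')$. So $f$ is a surjective morphism, and Theorem 3.1 applies. ∎

## 4. Upper bounds

We use a form of selective filtration. In the next lemma, constants for generators are treated as variables.

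**Lemma 4.1.** Let $\Sigma$ be a set of terms closed under subterms, let $v$ be a valuation in $\mathrm{Up}(Y)$, and let $\varphi:X\to Y$ be monotone. Suppose that

$(*)$ whenever $\neg t\in\Sigma$ and $\varphi(x)\notin v(\neg t)$, there is $x'\ge x$ with $\varphi(x')\in v(t)$.

Define $v'(z)=\varphi^{-1}(v(z))$ for variables $z$. Then $v'(t)=\varphi^{-1}(v(t))$ for all $t\in\Sigma$.

*Proof.* Use induction on $t$. The lattice operations and bounds are immediate. By the induction hypothesis, $x\notin v'(\neg t)$ iff $\varphi(x')\in v(t)$ for some $x'\ge x$. By monotonicity and $(*)$, this is equivalent to $\varphi(x)\notin v(\neg t)$. ∎

**Theorem 4.2.** Let $\Psi$ be a universal sentence of length $\ell$, possibly containing constants for $g_1,\dots,g_p$. Put
$$r=\lceil2\log_2\ell\rceil\ \text{ if }m=\omega,\qquad r=\lceil\log_2(m\ell)\rceil\ \text{ if }m<\omega.$$
If $\Psi$ fails in $F_m$, then it fails in $F_m(p+r)$.

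*Proof.* Let $v$ refute $\Psi$ in $F_m(p+N)$. Write the elements of $Q=2^p\times2^N$ and of $Q'=2^p\times2^r$ as $c=(c^1,c^2)$. Let $\Sigma$ be the set of subterms of $\Psi$, and let $\Theta=\{t:\neg t\in\Sigma\}$.

*Witnesses and labels.* Suppose that $d$ of the equations occurring in $\Psi$ are false under $v$. For the $i$-th of them, choose a point $q_i=(a_i,C_i)$ lying in the value of exactly one side. Put $\Lambda=\Theta\sqcup[d]$, so that $|\Lambda|<\ell$. For $c\in Q$, let
$$\tau(c)=\{t\in\Theta:\hat c\in v(t)\}\cup\{i\in[d]:c\notin C_i\},\tag{1}$$
and write $\tau(C)=\bigcup_{c\in C}\tau(c)$.

If $m=\omega$, choose a nonempty $D_i\subseteq C_i$ with $\tau(D_i)=\tau(C_i)$ and $|D_i|\le\ell$. If $m<\omega$, let $D_i=C_i$. In both cases $\sum_i|D_i|<2^r$. So there is an injection $e$ from $\{(i,c):c\in D_i\}$ into $2^r\setminus\{0\}$.

Define $\pi:Q'\to Q$ by $\pi(b,e(i,c))=(b,c^2)$, and by $\pi(b,z)=(b,0)$ if $z$ is outside the range of $e$. The sets
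$$E_i=\{(c^1,e(i,c)):c\in D_i\}$$
are pairwise disjoint, and $\pi[E_i]=D_i$.

*The map.* For $x=(a,C)\in P_m(p+r)$, put
$$\alpha(x)=\begin{cases}(a^1,a_i^2)&\text{if }C\subseteq E_i,\\(a^1,0)&\text{if $C$ lies in no }E_i.\end{cases}$$
The map $\alpha$ is monotone, and $\alpha(x)\le\pi(c)$ for all $c\in C$.

Define $\varphi:P_m(p+r)\to P_m(p+N)$ on maximal points by $\varphi(\hat c)=\widehat{\pi(c)}$. For nonmaximal $x=(a,C)$, put $\varphi(x)=(\alpha(x),C_x)$, where
$$C_x=\begin{cases}\pi[C]&\text{if }m<\omega,\\ \{c\in Q:c\ge\alpha(x),\ \tau(c)\subseteq\tau(\pi[C])\}&\text{if }m=\omega.\end{cases}$$
We have $\pi[C]\subseteq C_x$, and $C_x$ shrinks as $x$ increases. So $\varphi$ is well defined and monotone.

We also have $\tau(C_x)=\tau(\pi[C])$. Hence, for any $x=(a,C)$ and $t\in\Theta$, if $\varphi(x)\notin v(\neg t)$ then $t\in\tau(\pi[C])$. This means that $\varphi(\hat c)\in v(t)$ for some $c\in C$. Thus $(*)$ holds. By construction, $\varphi^{-1}(g_j)=g_j$ for $j\le p$.

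*The witnesses lie in the range.* The point $x_i=((a_i^1,0),E_i)$ belongs to $P_m(p+r)$. It is nonmaximal because $e$ avoids $0$, and $\alpha(x_i)=a_i$. For finite $m$ we get $\varphi(x_i)=q_i$ at once. For $m=\omega$,
$$C_{x_i}=\{c\ge a_i:\tau(c)\subseteq\tau(C_i)\}=C_i,$$
because exactly the points outside $C_i$ carry the label $i$. So again $\varphi(x_i)=q_i$.

By Lemma 4.1, the valuations $v$ and $v'$ make the same equations of $\Psi$ true. Hence $v'$ refutes $\Psi$. ∎

**Proof of Theorem A(4).** The bound is Theorem 4.2 with $p=0$. For optimality, consider the following conditions:

- $x_1,\dots,x_k$ are pairwise disjoint, and so are $y_1,\dots,y_k$;
- $z=\bigvee_i\neg x_i$, and $y_j\not\le z$ for every $j$.

They can be written in length $O(k)$: name the partial joins by new variables, and require each element to be disjoint from the preceding partial join.

They have a solution in $\mathrm{Up}(S([k]^2))$, and hence in $F_\omega$. Namely, let $x_i$ consist of the nonempty subsets of row $i$, and $y_j$ of those of column $j$.

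In any solution, the $k^2$ elements $x_i\wedge y_j$ are nonzero and pairwise disjoint. Since $F_\omega(n)$ has $2^n$ atoms, a solution there requires $n\ge2\log_2k$. ∎

**Proof of the upper bounds in Theorem A(1)–(3).** After renaming generators, we may assume $p\le\ell$. To refute $\Psi$, guess a valuation in $\mathrm{Up}(P_m(p+r))$ and evaluate $\Psi$.

For finite $m$, the poset has at most $2^{(m+1)(p+r)}$ points. This is polynomial in $\ell$ if $p=0$, and exponential in general. For $m=\omega$ and $p=0$, it has at most $2^r2^{2^r}=2^{O(\ell^2)}$ points. This gives the upper bounds in these cases.

For $m=\omega$ with constants, we compress the poset. Let $\Lambda=\Theta\sqcup[d]$ with $d<\ell$, and let $\sigma:2^{p+r}\to\mathcal P(\Lambda)$ be any labelling. Let $R_\sigma\subseteq P_\omega(p+r)$ consist of all maximal points and all pairs
$$(a,\{c\ge a:\sigma(c)\subseteq T\}),\qquad a\in 2^{p+r},\ T\subseteq\Lambda,$$
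whose second component is nonempty. This poset can be computed from $\sigma$ in time $2^{O(\ell)}$.

Guess $d$, $\sigma$ and a valuation $u$ in $\mathrm{Up}(R_\sigma)$ with $u(g_j)=g_j\cap R_\sigma$. Accept if $u$ refutes $\Psi$ and
$$t\in\sigma(c)\iff\hat c\in u(t)\qquad\text{for all }t\in\Theta\text{ and all }c.\tag{2}$$

Suppose that $\Psi$ fails. Take a refuting valuation in $F_\omega(p+r)$, choose witnesses $q_i$ for it, and let $\sigma$ be the labelling (1). Restriction to $R_\sigma$ is a homomorphism, since $R_\sigma$ contains all maximal points. Each $q_i$ lies in $R_\sigma$: take $T=\Lambda\setminus\{i\}$. So the restricted valuation is accepted.

Conversely, suppose that $u$ is accepted. Define $\varphi:P_\omega(p+r)\to R_\sigma$ by fixing the maximal points and sending each other point $(a,C)$ to
$$(a,\{c\ge a:\sigma(c)\subseteq\sigma(C)\}).$$
This map is monotone, fixes $R_\sigma$ pointwise, and preserves first components. By (2) it satisfies $(*)$. Lemma 4.1 therefore gives a refutation in $F_\omega(p+r)$. ∎

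## 5. Lower bounds

For A(2), observe that $t=0$ is an identity of $F_m$ iff $t$ is classically unsatisfiable. Indeed, every nonempty upset contains a maximal point, terms are evaluated classically at maximal points, and $\{0,1\}$ is a subalgebra. This gives coNP-hardness.

For A(1) and A(3) we use *dependency quantified Boolean formulas*. Such a formula $\Phi$ consists of universal variables $u_1,\dots,u_k$, existential variables $y_j$ with dependency sets $D_j\subseteq[k]$, and a propositional matrix. It is *true* if there are Boolean functions $y_j=f_j((u_i)_{i\in D_j})$ that make the matrix true for all values of the $u_i$.

Deciding truth is NEXP-complete [16]. We may assume that the matrix is a set of clauses, by naming its subformulas with existential variables that depend on all the $u_i$. We may also assume that $k\geq1$ and that all $D_j$ are nonempty, by adding a dummy universal variable.

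Let $L$ be the set of the $2k$ universal literals, and write $\bar\lambda$ for the complement of a literal $\lambda$. Consider the following inequalities in symbols $N_\lambda$, one for each universal or existential literal:
$$N_{y_j}\wedge N_{\bar y_j}\le\bigvee_{i\in D_j}(N_{u_i}\wedge N_{\bar u_i})\qquad\text{for each }j,\tag{3}$$
$$\bigwedge_{i\le k}(N_{u_i}\vee N_{\bar u_i})\le\bigvee_{\lambda\in K}N_{\bar\lambda}\qquad\text{for each clause }K.\tag{4}$$
When the $N_\lambda$ are upsets of a poset, say that $x$ *asserts* $\lambda$ if $x\notin N_\lambda$. Assertion is inherited downwards.

**Lemma 5.1.** Fix upsets $N_\lambda$ of a poset $X$ for $\lambda\in L$.

(a) If $\Phi$ is true, then (3) and (4) have a solution in $\mathrm{Up}(X)$ for the remaining $N_\lambda$.

(b) Suppose there is a monotone map $\iota:S(L)\to X$ such that the universal literals asserted by $\iota(Y)$ are exactly those in $Y$. If (3) and (4) have such a solution, then $\Phi$ is true.

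*Proof.* Identify assignments with sets of literals.

(a) Fix functions $f_j$ witnessing truth. Let $x$ assert $\lambda\in\{y_j,\bar y_j\}$ iff it asserts all literals of some assignment to $(u_i)_{i\in D_j}$ on which $f_j$ makes $\lambda$ true. This defines upsets $N_\lambda$.

A point outside the right side of (3) asserts $u_i$ or $\bar u_i$ for each $i\in D_j$. So it asserts $y_j$ or $\bar y_j$, which proves (3).

A point $x$ in the left side of (4) asserts a consistent set of universal literals. Extend this set to a total assignment, and evaluate the $y_j$ by the $f_j$. Every literal asserted by $x$ is then true. The clause $K$ contains a true literal $\lambda$, so $x$ does not assert $\bar\lambda$. This proves (4).

(b) For each assignment $Y$ to $(u_i)_{i\in D_j}$, the point $\iota(Y)$ asserts $y_j$ or $\bar y_j$, by (3). Choose $f_j(Y)$ so that it makes such an asserted literal true.

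Now let $Y$ be a total assignment to the $u_i$, and evaluate the $y_j$ by the $f_j$. By monotonicity of $\iota$, the point $\iota(Y)$ asserts every true literal. It lies in the left side of (4). So each clause contains some $\lambda$ such that $\bar\lambda$ is not asserted, and this $\lambda$ is true. ∎

**Hardness in A(1).** For $\lambda\in L$, take a variable $x_\lambda$ and let $N_\lambda$ be the term $\neg x_\lambda$. Let the other $N_\lambda$ be variables. Form the quasi-identity whose premises are (3), (4) and $x_\lambda\wedge x_\mu=0$ for distinct $\lambda,\mu\in L$, and whose conclusion is
$$\bigvee_{\lambda\in L}\neg x_\lambda=1.$$

If $\Phi$ is true, take $X=S(L)$ and $x_\lambda=\{\{\lambda\}\}$. By Lemma 5.1(a), the premises can be satisfied. The conclusion fails at the point $L$.

Conversely, suppose that the quasi-identity fails in $\mathrm{Up}(S(W))$. Then each $x_\lambda$ is nonempty, so it contains a singleton $\{w_\lambda\}$. Since the $x_\lambda$ are disjoint, $\iota(Y)=\{w_\lambda:\lambda\in Y\}$ satisfies the hypothesis of Lemma 5.1(b). So $\Phi$ is true.

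By Theorem 3.1, the quasi-identity fails in $F_\omega$ iff $\Phi$ is true.

**Hardness in A(3).** Identify $L$ with $[2k]$, and let $N_\lambda$ be the constant $g_\lambda$ for $\lambda\in L$. In any $P_m(n)$ with $n\ge2k$, put $\iota(Y)=(a_Y,\{(1,\dots,1)\})$, where $a_Y$ has zeros exactly at the coordinates in $Y$. By Lemma 5.1, the system (3), (4) is solvable in $F_m$ iff $\Phi$ is true.

Both reductions take polynomial time. This completes the proof of Theorem A. ∎

## 6. Bases

### An explicit basis for finite $m$

For $c\in2^n$, let
$$t_c=\bigwedge_{c(i)=1}x_i\wedge\bigwedge_{c(i)=0}\neg x_i.$$
For $q=(a,C)\in P_m(n)$, let $\delta_q(x_1,\dots,x_n)$ be the formula
$$\bigwedge_{a(i)=1}x_i\wedge\neg\neg\bigvee_{c\in C}t_c\ \not\le\ \bigvee_{a(i)=0}x_i\vee\bigvee_{c\in C}\neg t_c .$$
The left sides are the normal-form terms of [12]. In $\mathrm{Up}(X)$, a point lies in the left side and outside the right side iff its type is $q$. So $\delta_q$ says that the type $q$ occurs.

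For $n\ge1$ and nonempty $Z\subseteq P_m(n)$, let $\mathcal F_Z$ be the finite set of morphisms $f:S_m(Z\times[m])\to P_m(n)$ with $f(\{q\}\times[m])=q$ for all $q\in Z$. Take the universal closure of
$$\mathop{\mathrm{AND}}_{q\in Z}\delta_q\ \Longrightarrow\ \mathop{\mathrm{OR}}_{f\in\mathcal F_Z}\ \mathop{\mathrm{AND}}_{q\in\operatorname{ran}f}\delta_q.\tag{$\mathrm A_Z$}$$

**Proof of B(2).** Suppose that the premise holds in $\mathrm{Up}(S_m(W))$. For each $q\in Z$, choose a point $Y_q$ of type $q$. Choose $h:Z\times[m]\to W$ mapping each $\{q\}\times[m]$ onto $Y_q$. Then $f(Y)=\mathrm{tp}(h[Y])$ witnesses the conclusion. So $(\mathrm A_Z)$ holds in $F_m$.

Conversely, let a nontrivial $\mathrm{Up}(X)\in\mathsf{Pa}_m$ satisfy the scheme. Choose generators and put $Z=\mathrm{tp}[X]$, so that $\mathrm{Up}(X)\cong\mathrm{Up}(Z)$. Then $(\mathrm A_Z)$ gives a morphism from $S_m(Z\times[m])$ whose range is exactly $Z$. By Theorem 3.1, $\mathrm{Up}(X)$ embeds into $F_m$. ∎

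### An independent basis

**Proof of B(3).** We use the standard device of minimal forbidden subalgebras. Consider the finite $A\in\mathsf{Pa}_m$ that do not embed into $F_m$, but all of whose proper subalgebras do. By Theorem A this property is decidable. Choose one representative of each isomorphism type effectively, and let $\nu_A$ say that no subalgebra is isomorphic to $A$. Let $\varepsilon$ be the conjunction of a finite equational basis of $\mathsf{Pa}_m$.

These sentences hold in $F_m$. They form a basis, because every finite non-embeddable algebra in $\mathsf{Pa}_m$ has a minimal non-embeddable subalgebra.

The algebra $A$ violates only $\nu_A$. The two-element lattice with $\neg x=x$ violates only $\varepsilon$. So the basis is independent. ∎

### The finitely based cases

**Proposition 6.1.** Relative to $\mathsf{Pa}_2$, the theory $\mathrm{Th}_\forall(F_2)$ is axiomatized by $0\ne1$ and
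$$\neg x\vee\neg y=1\ \Longrightarrow\ (x=0\text{ or }y=0).$$

*Proof.* Nonempty upsets $x,y$ of $S_2(W)$ contain singletons $\{w\},\{w'\}$ respectively. Then $\{w,w'\}\notin\neg x\vee\neg y$. So the axioms hold in $F_2$.

Conversely, let $\mathrm{Up}(X)\in\mathsf{Pa}_2$ satisfy them. For any maximal points $c,d$, the axiom applied to $\{c\}$ and $\{d\}$ gives a common lower bound. It follows that some point $z$ has $M(z)=\{c,d\}$; if $c=d$, take $z=c$.

Let $W=X\times[2]$, and let $u$ map each $\{x\}\times[2]$ onto $M(x)$. Send $\{w\}$ to $u(w)$, and send $\{x\}\times[2]$ to $x$. Send every other pair $\{w,w'\}$ to some $z$ with $M(z)=\{u(w),u(w')\}$. This is a morphism from $S_2(W)$ onto $X$. ∎

**Proposition 6.2.** The identities of $\mathsf{Pa}_2$ axiomatize the quasi-identities of $F_2$, as is known from [12]. Relative to $\mathsf{Pa}_3$, the quasi-identities of $F_3$ are axiomatized by
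$$z\wedge\neg\neg(x\vee y)\le\neg x\vee\neg y\ \Longrightarrow\ z\le\neg x\vee\neg y.\tag{5}$$

*Proof.* Suppose that the conclusion of (5) fails at $Y\in S_3(W)$. Choose $w,w'\in Y$ with $\{w\}\in x$ and $\{w'\}\in y$. Then the premise fails at $\{w,w'\}$. So (5) holds in $F_3$.

If every point of $X$ is $m$-covered, then $\mathrm{Up}(X)$ embeds into a product of algebras $\mathrm{Up}(S(W))$ with $|W|\le m$. It therefore satisfies all quasi-identities of $F_m$. By local finiteness, this settles $m=2$.

For $m=3$, it remains to cover a point $q$ with $|M(q)|=3$, assuming (5). For distinct $c,d\in M(q)$, apply (5) to $z={\uparrow}q$, $x=\{c\}$ and $y=\{d\}$. The conclusion fails, so the premise fails. This gives $q_{cd}\ge q$ with $M(q_{cd})=\{c,d\}$. The assignments $\{c\}\mapsto c$, $\{c,d\}\mapsto q_{cd}$ and $M(q)\mapsto q$ define a morphism $S(M(q))\to X$. ∎

## 7. No basis in finitely many variables

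Fix $n\geq1$ and put $N=2^n+1$. We construct finite algebras that violate the relevant theory, although all their $n$-generated subalgebras embed into $F_m$.

The obstruction is an inconsistent cycle of constraints, which becomes consistent when two of $N$ points are identified. Cyclic patterns are known to obstruct finite axiomatizability in modal logic; see Kikot [11].

### The posets

Let $E$ have maximal points $1,2,3,4$ and the following minimal points, called *edges*:

- $e_{ij}$ and $o_{ij}$, for $1\le i<j\le3$, with strict upper bounds $i,j$;
- $p_i^k$, for $i\in[3]$ and $k\in[N]$, with strict upper bounds $i,4$.

Let $R_{12}$ and $R_{23}$ be the relation $=$ on $[N]$, and let $R_{13}$ be the relation $\ne$.

A *triangle* is a morphism $\theta:S_2([3])\to E$. It is *forbidden* if its range contains edges $e_{ij},p_i^k,p_j^l$ with $(k,l)\notin R_{ij}$. Otherwise it is *allowed*. Every point of $E$ lies in the range of an allowed triangle, namely one whose range contains just one edge.

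Form $X$ from $E$ by adding, for each allowed $\theta$, a minimal point $x_\theta$ whose set of strict upper bounds is $\operatorname{ran}\theta$. Then $\theta$ extends to a morphism $S([3])\to X$ by $[3]\mapsto x_\theta$.

Form $X^+$ from $X$ in two steps.

1. Add a minimal point $\rho$ whose set of strict upper bounds is $X\setminus{\downarrow}\{o_{12},o_{13},o_{23}\}$.
2. For each nonempty $Y\subseteq[4]$, add a point $b_Y$. Put $b_Y\le b_Z$ iff $Y\supseteq Z$. For $x\in X\cup\{\rho\}$, put $b_Y<x$ iff $M(x)\subseteq Y$. Add no other comparisons.

### The obstruction

**Lemma 7.1.** No morphism $S_3(W)\to X$ is onto. For $m\ge4$, no morphism $S_m(W)\to X^+$ has $\rho$ in its range.

*Proof.* We first show that there is no morphism $g:S_3([4])\to X$ with $g(\{i\})=i$ for all $i$ and $g(\{i,j\})=e_{ij}$ for $i<j\le3$.

For such a $g$, each point $g(\{i,j,4\})$ has three maximal points above it, so it is some $x_\theta$. The points $g(\{i,j\})$, $g(\{i,4\})$ and $g(\{j,4\})$ lie strictly above it, hence in $\operatorname{ran}\theta$. Thus $g(\{i,4\})=p_i^{k_i}$ for some $k_i$, and $(k_i,k_j)\in R_{ij}$ for all $i<j\le3$. This gives $k_1=k_2=k_3\ne k_1$, a contradiction.

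Suppose that $f:S_3(W)\to X$ is onto. Let $\theta$ be a triangle with edges $e_{12},e_{13},e_{23}$. Then $x_\theta=f(\{w_1,w_2,w_3\})$ for some $w_i$ with $f(\{w_i\})=i$, and necessarily $f(\{w_i,w_j\})=e_{ij}$. Choose $w_4$ with $f(\{w_4\})=4$. The restriction of $f$ to these four vertices is a morphism $g$ as above, which is impossible.

Suppose that $f:S_m(W)\to X^+$ has $f(C)=\rho$. Choose $w_1,\dots,w_4\in C$ with $f(\{w_i\})=i$. The nonempty proper subsets of $\{w_1,\dots,w_4\}$ are mapped strictly above $\rho$, hence into $X$. The point $f(\{w_1,w_2,w_3\})$ is some $x_\theta$, so $f(\{w_i,w_j\})\in\{e_{ij},o_{ij}\}$ for $i<j\le3$. Since $o_{ij}$ is not above $\rho$, we again obtain a morphism $g$ as above. ∎

### Subalgebras on $n$ generators

**Lemma 7.2.** Every $n$-generated subalgebra of $\mathrm{Up}(X)$ embeds into $F_3$. For $m\ge4$, every $n$-generated subalgebra of $\mathrm{Up}(X^+)$ embeds into $F_m$.

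*Proof.* In either case, let $h$ be the type map of the generators and let $X'$ be its range. The subalgebra is isomorphic to $\mathrm{Up}(X')$. The $N>2^n$ points $p_3^k$ have the same maximal points above them. So we can fix $k\ne l$ with
$$h(p_3^k)=h(p_3^l).\tag{6}$$

*The case of $X$.* Let $W$ be the disjoint union of blocks $W_\theta$, one copy of $[3]$ for each allowed $\theta$. Define a morphism $g:S_2(W)\to E$ as follows. On the block $W_\theta$, use $\theta$. Suppose that $w,w'$ lie in different blocks, with $g(\{w\})=i$ and $g(\{w'\})=j$, where $i\le j$ as integers. Put
$$g(\{w,w'\})=\begin{cases}i&\text{if }i=j,\\o_{ij}&\text{if }i<j\le3,\\p_i^k&\text{if }i<j=4.\end{cases}$$

Enumerate each three-element set $T\subseteq W$, using the given enumeration for blocks. Then $g$ restricts to a triangle $\theta_T$.

Suppose that $\theta_T$ is forbidden. Then $T$ is not a block. Its edge $e_{ij}$ comes from two vertices in one block, and its third vertex lies in another block. Its other edges are therefore $p_i^k$ and $p_j^k$, which forces $(i,j)=(1,3)$. In this case, modify $\theta_T$ by replacing $p_3^k$ with $p_3^l$. The triangle becomes allowed, and $h\circ\theta_T$ is unchanged by (6).

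Put $f=h\circ g$ on $S_2(W)$, and put $f(T)=h(x_{\theta_T})$ for three-element sets $T$. On the subsets of each $T$, the map $f$ is the extension of $\theta_T$ followed by $h$. So $f:S_3(W)\to X'$ is a morphism. The blocks ensure that it is onto, and Theorem 3.1 applies.

*The case of $X^+$.* We check the hypotheses of Lemma 3.2 for $X'$.

Given a nonempty $Z\subseteq\max X'$, let $Y=\{i\in[4]:h(i)\in Z\}$. Then $M(h(x))\subseteq Z$ iff $M(x)\subseteq Y$. So $h(b_Y)$ is the required least element.

The points of $X$ are $3$-covered by the extensions of allowed triangles. Each $b_{\{i\}}$ is $2$-covered. The other $b_Y$ are covered by the morphism $S([4])\to X^+$ that sends $\{i\}$ to $i$ and each larger $Y$ to $b_Y$. Composing with $h$ shows that the images of all these points are $4$-covered.

It remains to cover $h(\rho)$. Define $s:S([4])\to X'$ by
$$s(\{i\})=h(i),\qquad s(\{i,j\})=h(e_{ij}),\qquad s(\{i,4\})=h(p_i^k),\qquad s([4])=h(\rho),$$
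where $i<j\le3$ in the second formula and $i\le3$ in the third. Send the four triples to points $h(x_\theta)$, using allowed triangles with the corresponding edge sets
$$\{e_{12},e_{13},e_{23}\},\quad\{e_{12},p_1^k,p_2^k\},\quad\{e_{23},p_2^k,p_3^k\},\quad\{e_{13},p_1^k,p_3^l\}.$$
These four points $x_\theta$ lie above $\rho$. Together with (6), this shows that $s$ is a morphism. ∎

**Proof of B(1).** The finitely based cases are Propositions 6.1 and 6.2.

By Lemma 7.2, $\mathrm{Up}(X)$ satisfies every sentence of $\mathrm{Th}_\forall(F_3)$ with at most $n$ variables. By Lemma 7.1 and Theorem 3.1, it does not embed into $F_3$. So it violates $\mathrm{Th}_\forall(F_3)$.

For $m\ge4$, the algebra $\mathrm{Up}(X^+)$ likewise satisfies every sentence of $\mathrm{Th}_\forall(F_m)$ with at most $n$ variables. Consider the quasi-identity whose premises are the operation tables of $\mathrm{Up}(X^+)$, written in variables $y_U$, and whose conclusion is
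$$y_{{\uparrow}\rho}=y_{{\uparrow}\rho\setminus\{\rho\}}.$$
It fails in $\mathrm{Up}(X^+)$. A solution of its premises in $\mathrm{Up}(S_m(W))$ has the form $y_U=f^{-1}(U)$ for a morphism $f:S_m(W)\to X^+$. By Lemma 7.1, $f$ omits $\rho$, so the conclusion holds. Hence the quasi-identity is valid in $F_m$.

Since $n$ was arbitrary, none of the theories in question has a basis in finitely many variables. ∎

## 8. Undecidability at one alternation

A *domino system* is a finite set $T$ with relations $H_1,H_2\subseteq T^2$. A *periodic tiling* is a map $\tau:(\mathbb Z/p\mathbb Z)^2\to T$, for some $p\ge1$, such that for all $i,j$,
$$(\tau(i,j),\tau(i+1,j))\in H_1,\qquad(\tau(i,j),\tau(i,j+1))\in H_2.$$
The existence of a periodic tiling is undecidable, by Gurevich and Koryakov [6]; see also [5]. The same problem was recently used to prove that Medvedev's logic is undecidable [1, 15]. The reduction below has no implication connective available, and it works already in $\mathsf{Pa}_2$.

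For $c,d\in2^n$, put $c\sqcap d=(c\wedge d,\{c,d\})$. This point lies in $P_m(n)$ because $m\ge2$. Let $K(z;x,y)$ be the formula $z\not\le\neg x\vee\neg y$.

**Lemma 8.1.** In $F_m(n)$, the formula $K(z;x,y)$ holds iff there are $c,d$ with $\hat c\in x$, $\hat d\in y$ and $c\sqcap d\in z$.

*Proof.* Suppose that $(a,C)\in z$ lies outside $\neg x\vee\neg y$. Choose $c,d\in C$ with $\hat c\in x$ and $\hat d\in y$. Then $(a,C)\le c\sqcap d$, so $c\sqcap d\in z$. Conversely, such a point $c\sqcap d$ witnesses $K(z;x,y)$. ∎

A *sort* is a pair $\sigma=(\epsilon,i)\in\{1,2\}\times\mathbb Z/3\mathbb Z$. Its *direction* is $\epsilon$, and its successor is $\sigma^+=(\epsilon,i+1)$. A *colour* is an element of $T\sqcup\{\mathsf s,\mathsf n\}$. The two extra colours stand for "successor" and "not successor".

Let $\Psi$ be the $\exists\forall$-sentence saying that there are elements $a_\sigma$, one per sort, and $z_\gamma$, one per colour, such that the following hold for all $x,x',y$.

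- **(T0)** $a_\sigma\ne0$ for every $\sigma$.
- **(T1)** $K(z_\gamma\wedge z_{\gamma'};a_\sigma,a_{\sigma'})$ fails whenever $\gamma\ne\gamma'$ and $\sigma\ne\sigma'$.
- **(T2)** For every $\sigma$: if $0\ne x\le a_\sigma$, then $K(z_{\mathsf s};x,a_{\sigma^+})$.
- **(T3)** For every $\sigma$ of direction $\epsilon$ and every $\sigma'$ of the other direction: if $0\ne x\le a_\sigma$, $0\ne x'\le a_{\sigma^+}$ and $0\ne y\le a_{\sigma'}$, then either $K(z_{\mathsf n};x,x')$ holds, or both $K(z_t;x,y)$ and $K(z_{t'};x',y)$ hold for some $(t,t')\in H_\epsilon$.

Theorem C follows by applying the next proposition and negating $\Psi$.

**Proposition 8.2.** The following are equivalent.

(a) $\Psi$ holds in $F_m$.

(b) $\Psi$ holds in some $F_m(n)$.

(c) The domino system has a periodic tiling.

*Proof.* (a)⇒(b). The existential witnesses lie in some $F_m(n)$, and the universal conditions pass to this subalgebra.

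(b)⇒(c). By (T0), each $a_\sigma$ contains a maximal point. If $\hat c\in a_\sigma$, apply (T2) to the upset $\{\hat c\}$. By Lemma 8.1, there is $c'$ with $\widehat{c'}\in a_{\sigma^+}$ and $c\sqcap c'\in z_{\mathsf s}$.

There are only finitely many pairs $(\sigma,c)$, so iterating this step leads to a cycle. We obtain a periodic sequence $(\sigma_i,c_i)_{i\in\mathbb Z}$, with sorts of direction 1, such that
$$\hat c_i\in a_{\sigma_i},\qquad\sigma_{i+1}=\sigma_i^+,\qquad c_i\sqcap c_{i+1}\in z_{\mathsf s}.$$
In the same way we obtain a periodic sequence $(\sigma'_j,d_j)_{j\in\mathbb Z}$ of direction 2.

By (T1), none of the points $c_i\sqcap c_{i+1}$ and $d_j\sqcap d_{j+1}$ lies in $z_{\mathsf n}$. Also by (T1), each $c_i\sqcap d_j$ lies in at most one $z_t$.

Apply (T3) to $\{\hat c_i\},\{\hat c_{i+1}\},\{\hat d_j\}$. It shows that $c_i\sqcap d_j\in z_t$ for some, hence exactly one, $t=\tau(i,j)\in T$. It also shows that $(\tau(i,j),\tau(i+1,j))\in H_1$. Applying (T3) to $\{\hat d_j\},\{\hat d_{j+1}\},\{\hat c_i\}$ gives the condition for $H_2$. A common period of the two sequences makes $\tau$ a periodic tiling.

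(c)⇒(a). Take a tiling $\tau$ whose period $p$ is divisible by 3. Let $W=\{1,2\}\times\mathbb Z/p\mathbb Z$, and give $(\epsilon,i)$ the sort $(\epsilon,i\bmod3)$. Colour the unordered pairs of elements of different sorts as follows:

- $\{(1,i),(2,j)\}$ has colour $\tau(i,j)$;
- $\{(\epsilon,i),(\epsilon,i+1)\}$ has colour $\mathsf s$;
- all other such pairs have colour $\mathsf n$.

Choose $n$ and a surjection $\pi:2^n\to W$. Define upsets of $P_m(n)$ by
$$a_\sigma=\{(a,C):\text{every element of }\pi[C]\text{ has sort }\sigma\},$$
$$z_\gamma=\{(a,C):\pi[C]\text{ is contained in a pair of colour }\gamma\}.$$

Any $x,x',y\in F_m$ lie in some $F_m(n')$ with $n'\ge n$. In that algebra, $a_\sigma$ and $z_\gamma$ have the same description, with $\pi\circ\mathrm{pr}$ in place of $\pi$. So it suffices to check (T0)–(T3) in $F_m(n)$ for an arbitrary $n$ and surjection $\pi$.

If $\pi(c)$ and $\pi(d)$ have different sorts, then
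$$c\sqcap d\in z_\gamma\iff\{\pi(c),\pi(d)\}\text{ has colour }\gamma.$$
With Lemma 8.1, this gives (T1). Surjectivity of $\pi$ gives (T0). For (T2), choose $\hat c\in x$, say with $\pi(c)=(\epsilon,i)$, and then choose $d$ with $\pi(d)=(\epsilon,i+1)$.

For (T3), choose $\hat c\in x$, $\widehat{c'}\in x'$ and $\hat d\in y$, and write $\pi(c)=(\epsilon,i)$. If $\{\pi(c),\pi(c')\}$ has colour $\mathsf n$, the first alternative holds. Otherwise it has colour $\mathsf s$. Since $\pi(c')$ has sort $\sigma^+$, this forces $\pi(c')=(\epsilon,i+1)$. The colours of $\{\pi(c),\pi(d)\}$ and $\{\pi(c'),\pi(d)\}$ then form a pair in $H_\epsilon$, so the second alternative holds. ∎
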